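\documentclass[a4paper,11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{propo}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{de}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PC}{\mathbb{CP}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\M}{\mathcal{M}}

\begin{document}

\title{Degenerations and restrictions of aspherical arrangements}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A basic open question on complex hyperplane arrangements is whether asphericity of the complement passes to restrictions. We answer it positively, in every rank, for arrangements having a chain of modular flats with steps of dimension at most two. This covers all arrangements of rank four with a modular line or plane. The general case remains open.

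The key point is that a limit of plane curves with aspherical complements has aspherical complement, even when components collapse. We also show that asphericity survives the addition of a $\pi_1$-injective line, and we give a combinatorial test for this injectivity. It yields infinitely many aspherical factored line arrangements which are not supersolvable and have no real realization. Our asphericity results rest on the recent proof of Whitehead's conjecture.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

A complex hyperplane arrangement is \emph{aspherical}, or $K(\pi,1)$, if its complement has a contractible universal cover. Few families are known to have this property. The classical ones are the real simplicial arrangements~\cite{Del}, the supersolvable ones~\cite{FR85,Ter86} and the complex reflection arrangements~\cite{Bes}. In rank three, Falk's weight test~\cite{Fal} gives further real examples. Paris~\cite{Par95} used it to show that real factored line arrangements are aspherical.

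Asphericity is inherited by localizations. For restrictions, the situation is unsettled. A counterexample was announced in~\cite{AMR}, but M\"ucksch~\cite{Muc} recently found that work to be in error, and he posed the problem anew \cite[Problem~1.5]{Muc}:
\begin{center}
\emph{If $\A$ is aspherical and $H\in\A$, is the restriction $\A^H$ aspherical?}
\end{center}
The answer is positive for simplicial and for supersolvable arrangements, since these classes are closed under restriction. It is also positive for many restrictions of reflection arrangements~\cite{ADR}. In rank four, M\"ucksch obtains it under the unproved hypothesis that $\pi_1$ of the restriction injects in that of $\A$ \cite[Theorem~4.3]{Muc}.

A second question goes back to Falk and Randell \cite[Problem~3.12]{FR00}, who asked whether factored arrangements are aspherical. This fails from rank four on~\cite{Muc}. What is left is the case of line arrangements which are not real, where the weight test does not apply.\\

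In this paper, we approach both questions by comparing the complements of two plane curves. When a curve degenerates, or when a suitable line is added to it, the new complement has a covering which is, up to homotopy, a subcomplex of an aspherical $2$-complex. Bartholdi, Ionin, Kuzminskiy and Mikhailov~\cite{BIKM} have just proved Whitehead's conjecture that such subcomplexes are aspherical. From this, we obtain:
\begin{itemize}
\item \emph{Degeneration}: in each degree, the plane curves with aspherical complement form a closed set (Theorem~\ref{thm:closed}).
\item \emph{Restriction}: M\"ucksch's problem has a positive answer for every arrangement with a chain of modular flats whose steps have dimension at most two. The first step may even have dimension three (Theorem~\ref{thm:hered}).
\item \emph{Addition}: a condition on the intersection lattice guarantees that adding a line preserves asphericity (Theorem~\ref{thm:admissible}).
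\end{itemize}
Chains with steps of dimension one define the supersolvable arrangements, for which asphericity is automatic. With steps of dimension two it is not: the fibers of the associated bundles can be arbitrary affine line arrangements. To our knowledge, this is the first answer to M\"ucksch's problem for a class in which nothing is assumed about the reason for asphericity, beyond the trivial case of rank three.

We stress that neither question is solved in full. We do not treat arrangements of rank four without a modular line or plane, and our addition criterion reaches only some of the factored arrangements. Note also that~\cite{BIKM} is a recent preprint. Propositions~\ref{propo:inj} and~\ref{propo:cells} do not depend on it.\\

Section~\ref{sec:curves} fixes the notation and states the two general theorems. Restrictions are studied in Section~\ref{sec:restr}. Section~\ref{sec:add} contains the combinatorial criterion and the new examples. The proofs of the general theorems and of the criterion are gathered in Section~\ref{sec:proof}.

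\section{Aspherical curves and line arrangements}\label{sec:curves}

\subsection{Degenerations}\mbox{}

For $d\geq1$, let $\mathcal P_d$ be the space of non-zero forms of degree $d$ in three complex variables, with its usual topology. For $F\in\mathcal P_d$, put $U(F)=\PC^2\setminus\{F=0\}$. The form $F$ may have multiple factors.

\begin{thm}\label{thm:closed}
The set of forms $F$ such that $U(F)$ is aspherical is closed in $\mathcal P_d$.
\end{thm}

A \emph{line arrangement} $\A$ is a non-empty finite set of lines of $\PC^2$, and we write $U(\A)$ for its complement. Theorem~\ref{thm:closed} applied to products of linear forms gives the following.

\begin{cor}
A limit of aspherical line arrangements is aspherical, whether or not new multiple points appear or several lines come together.
\end{cor}

\subsection{Additions}\mbox{}

\begin{de}
A line $L\notin\A$ is \emph{$\pi_1$-injective} for $\A$ if the morphism $\pi_1(L\cap U(\A))\to\pi_1(U(\A))$ is injective.
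\end{de}

\begin{thm}\label{thm:add}
If the line arrangement $\A$ is aspherical and $L$ is $\pi_1$-injective for $\A$, then $\A\cup\{L\}$ is aspherical.
\end{thm}

\section{Restrictions of aspherical arrangements}\label{sec:restr}

\subsection{Modular flats}\mbox{}

In this section, $\A$ is a central and essential hyperplane arrangement in a complex vector space $V$, with complement $M(\A)$. Its \emph{rank} is $\dim V$, and $\alpha_H$ is a linear form defining $H\in\A$. The \emph{flats} are the intersections of hyperplanes of $\A$, including $V$.

Let $X$ be a flat. The \emph{localization} $\A_X$ consists of the hyperplanes containing $X$, and we view it in $V/X$. The \emph{restriction} $\A^X$ consists of the traces on $X$ of the other hyperplanes. The flat $X$ is \emph{modular} if $X+Y$ is a flat for every flat $Y$.

We use two known results.
\begin{enumerate}
\item[(A)] If $\A$ is aspherical, then so is every localization $\A_X$ (Oka, see \cite[Lemma~1.1]{Par93}).
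\item[(B)] If $X$ is modular, the projection $V\to V/X$ induces a locally trivial fiber bundle $M(\A)\to M(\A_X)$ (Paris~\cite{Par00}, Falk and Proudfoot~\cite{FP}; for $\dim X=1$, Terao~\cite{Ter86}).
\end{enumerate}

\begin{de}
The arrangement $\A$ is \emph{hereditarily aspherical} if $\A^Y$ is aspherical for every flat $Y$.
\end{de}

Arrangements of rank at most two are aspherical. Hence an aspherical arrangement of rank at most three is hereditarily aspherical.

\subsection{Heredity of asphericity}\mbox{}

\begin{propo}\label{propo:step}
Let $\A$ be aspherical and let $X$ be a modular flat with $\dim X\leq2$. If $\A_X$ is hereditarily aspherical, then so is $\A$.
\end{propo}

\begin{proof}
Fix a flat $Y$ and put $X'=X\cap Y$. For any flat $Z\subset Y$, the subspace $X'+Z=(X+Z)\cap Y$ is a flat. So $X'$ is modular in $\A^Y$, and (B) gives a bundle
\begin{equation}\label{eq:bundle}
M(\A^Y)\longrightarrow M\big((\A^Y)_{X'}\big).
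\end{equation}
It is enough to show that its base and its fiber are aspherical.

The maps $Z\mapsto X+Z$ and $W\mapsto W\cap Y$ are inverse bijections between the flats lying between $X'$ and $Y$ and the flats lying between $X$ and $X+Y$. Thus the isomorphism $Y/X'\simeq(X+Y)/X$ identifies $(\A^Y)_{X'}$ with the restriction of $\A_X$ to $(X+Y)/X$. The base of~\eqref{eq:bundle} is therefore aspherical.

If $\dim X'\leq 1$, the fiber is a point or a punctured affine line, and we are done. Otherwise $\dim X=2$ and $X\subset Y$. For $v\in V$, define a form on $X\oplus\CC$ by
\[
F_v(x,t)=t\prod_{H\in\A,\ H\not\supset X}\big(\alpha_H(x)+t\,\alpha_H(v)\big).
\]
It is non-zero, its degree does not depend on $v$, and it varies continuously with $v$. Moreover,
\[
U(F_v)\simeq\{x\in X\mid \alpha_H(v+x)\neq0\text{ for all }H\not\supset X\}.
\]

If $v\in M(\A)$, this space is a fiber of $M(\A)\to M(\A_X)$. The total space and the base of this bundle are aspherical, so the homotopy exact sequence shows that $U(F_v)$ is aspherical. Since $M(\A)$ is dense in $V$, Theorem~\ref{thm:closed} implies that $U(F_v)$ is aspherical for every $v\in V$.

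Finally, take $v\in M(\A^Y)$. A hyperplane containing $X$ but not $Y$ misses $v+X$. Hence $U(F_v)$ is the fiber of~\eqref{eq:bundle} through $v$.
\end{proof}

\begin{thm}\label{thm:hered}
Let $\A$ be an aspherical arrangement with a chain of modular flats
\[
V=X_0\supset X_1\supset\cdots\supset X_r=\{0\}
\]
such that $\dim X_0/X_1\leq3$ and $\dim X_i/X_{i+1}\leq2$ for $1\leq i<r$. Then $\A$ is hereditarily aspherical.
\end{thm}

\begin{proof}
We argue by induction on $r$. If $r=1$, the rank is at most three. If $r\geq2$, put $X=X_{r-1}$. The arrangement $\A_X$ is aspherical by (A), and the subspaces $X_i/X$, for $i\leq r-1$, form a chain of modular flats of $\A_X$ of the same kind. So $\A_X$ is hereditarily aspherical, and Proposition~\ref{propo:step} applies.
\end{proof}

\begin{cor}\mbox{}
\begin{enumerate}
\item An aspherical arrangement of rank four with a modular flat of dimension one or two is hereditarily aspherical. The same holds in rank five with a modular flat of dimension two.
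\item A counterexample to M\"ucksch's problem of the least possible rank has no modular flat of dimension one or two.
\end{enumerate}
\end{cor}

\begin{proof}
The first item is Theorem~\ref{thm:hered} with $r=2$. For the second one, minimality implies that all aspherical arrangements of smaller rank are hereditarily aspherical. We conclude by (A) and Proposition~\ref{propo:step}.
\end{proof}

\begin{example}
Take any family of lines $a_i(x)+b_i+sc_i=0$ of $\CC^2$, moving by translations with a parameter $s\in\CC$, and not all parallel. In $\CC^2\oplus\CC^2$, consider the hyperplanes $a_i(x)+b_iu+c_iv=0$, and put $X=\{u=v=0\}$. Add $\{u=0\}$, $\{v=0\}$ and all the subspaces $X+Y$ which are hyperplanes, where $Y$ is a flat of the first hyperplanes. Then $X$ is modular. By (B), the resulting arrangement is aspherical exactly when the generic member of the family is. Its restriction to $\{v=0\}$ is the cone over the member $s=0$. So the rank four case of Theorem~\ref{thm:hered} already involves all degenerations of this type.
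\end{example}

\section{New aspherical line arrangements}\label{sec:add}

\subsection{Admissible lines}\mbox{}

In order to apply Theorem~\ref{thm:add}, we need a way to recognize $\pi_1$-injective lines.

\begin{de}\label{de:adm}
Let $\A$ be a line arrangement. A line $L\notin\A$ is \emph{admissible} for $\A$ if its intersection points with $\A$ can be numbered $p_0,\dots,p_k$ in such a way that there exist a point $P\notin L$ and lines $H_1,\dots,H_k\in\A$ satisfying:
\begin{enumerate}
\item $p_j\in H_j$ and $P\notin H_j$, for $1\leq j\leq k$;
\item for $i\neq j$, the line joining $P$ to $H_i\cap H_j$ belongs to $\A$.
\end{enumerate}
\end{de}

\begin{rmk}
Admissibility depends only on the intersection lattice of $\A\cup\{L\}$. Indeed, if two different lines occur in condition~(2), then $P$ is a singular point of $\A$. If only one occurs, any general point of it can serve as $P$.
\end{rmk}

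\begin{propo}\label{propo:inj}
An admissible line is $\pi_1$-injective.
\end{propo}

This is proved in Section~\ref{subsec:braids}. Together with Theorem~\ref{thm:add}, it gives our criterion.

\begin{thm}\label{thm:admissible}
If $\A$ is aspherical and $L$ is admissible for $\A$, then $\A\cup\{L\}$ is aspherical.
\end{thm}

\subsection{Factored arrangements}\mbox{}

Recall that a line arrangement is \emph{supersolvable} if it has a \emph{modular point}, that is, a point $P$ such that every singular point lies on a line of $\A$ through $P$. It is then aspherical.

Following Terao~\cite{Ter92}, the arrangement is \emph{factored} if $\A=\{H\}\sqcup\Pi_1\sqcup\Pi_2$ where, taking $H$ as the line at infinity:
\begin{itemize}
\item no line of $\Pi_1$ is parallel to a line of $\Pi_2$;
\item each affine singular point lies on lines of both blocks $\Pi_i$, and on exactly one line of at least one block.
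\end{itemize}
If all the lines of $\Pi_2$ are parallel, then $\A$ is supersolvable. We can go one step further.

\begin{cor}\label{cor:factored}
Let $\A$ be factored. Assume that $\Pi_2$ consists of a non-empty family of parallel lines and of one more line $L$, which contains no intersection point of two lines of $\Pi_1$. Then $\A$ is aspherical.
\end{cor}

\begin{proof}
Let $P\in H$ be the common point of the parallel lines. It lies on no line of $\Pi_1$. Two lines of $\Pi_1$ meet either on $H$ or on a line of $\Pi_2\setminus\{L\}$. So $P$ is a modular point of $\A\setminus\{L\}$, and this arrangement is aspherical.

If $P\in L$, then $\A$ is supersolvable. Otherwise, put $p_0=L\cap H$. Every other singular point of $L$ lies on exactly one line of $\Pi_1$. These lines and the point $P$ satisfy Definition~\ref{de:adm}.
\end{proof}

\subsection{An infinite family}\mbox{}

Let $\mu_N$ be the group of $N$-th roots of unity, and let $C\subset\mu_N$ have at least two elements. Denote by $\G(N,C)$ the arrangement defined by
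\[
z\,(x^N-z^N)\,(y^N-z^N)\prod_{c\in C}(y-cx)=0.
\]
In the chart $z=1$, it is formed by $N$ vertical lines, $N$ horizontal lines and the diagonals $D_c:y=cx$.

\begin{thm}\label{thm:family}
The arrangement $\G(N,C)$ is aspherical and factored, and it is not supersolvable. If $c/c'\neq\pm1$ for some $c,c'\in C$, then its lattice has no real realization.
\end{thm}

\begin{proof}
Fix $c_1\in C$. Let $\Pi_1$ be formed by the vertical lines and $D_{c_1}$, and $\Pi_2$ by the horizontal lines and the other diagonals. The affine singular points are the origin, where all the diagonals meet, and the points of $\mu_N\times\mu_N$. This partition is thus a factorization.

We add the diagonals one at a time. With $D_{c_1}$ alone, the point $P=(1:0:0)$ is modular, so the arrangement is aspherical. A further diagonal meets the previous lines at infinity, at the origin and at $N$ points of the grid. Let $p_0$ be its point at infinity, and take the lines of $\Pi_1$ as the $H_j$. Two vertical lines meet on $z=0$, and a vertical line meets $D_{c_1}$ on a horizontal line. Since $z=0$ and the horizontal lines contain $P$, the new diagonal is admissible. Theorem~\ref{thm:admissible} gives the asphericity.

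A modular point would lie on a diagonal, since it is joined to the origin. It would also lie on $D_c\cup\{z=0\}$ for each $c\in C$, since $D_c$ meets $z=0$ in a double point. So it is the origin or the point at infinity of a diagonal. The former is not joined to $P$, and the latter is not joined to the grid points of another diagonal.

Finally, consider a real realization, with the line corresponding to $z=0$ at infinity. The lines $D_c$ and $D_{c'}$ are graphs of affine bijections of $\RR$. Composing one with the inverse of the other gives an affine map of $\RR$ which permutes the $N$ vertical lines as multiplication by $c/c'$ does. A periodic orbit of a real affine map has at most two points, so $c/c'=\pm1$.
\end{proof}

\begin{rmk}
For $N=2$ we recover the non-Fano arrangement. For $C=\mu_N$ we get a restriction of a monomial reflection arrangement, whose asphericity is known (see~\cite{ADR}).
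\end{rmk}

\section{Relation with Whitehead's conjecture and proof of the main results}\label{sec:proof}

\subsection{Subcomplexes of aspherical $2$-complexes}\mbox{}

\begin{thm}[{\cite[Corollary~C]{BIKM}}]\label{thm:W}
A connected subcomplex of an aspherical CW complex of dimension at most two is aspherical.
\end{thm}

We use it in the following form.

\begin{cor}\label{cor:W}
Let $E$ be a connected space with the homotopy type of a CW complex of dimension at most two. Let $E'$ be obtained from $E$ by attaching cells of dimension at most two, in finitely many stages. If $E'$ is aspherical, then so is $E$.
\end{cor}

\begin{proof}
Choose a homotopy equivalence from $E$ to a $2$-complex $K$. Transport the attaching maps stage by stage, and make them cellular. We obtain a $2$-complex which contains $K$ and is homotopy equivalent to $E'$.
\end{proof}

A smooth complex affine surface has the homotopy type of a $2$-complex, by the theorem of Andreotti and Frankel \cite[\S7]{Mil}. This applies to the spaces $U(F)$, and the property passes to their coverings.

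\subsection{Proofs of Theorem~\ref{thm:closed} and of Theorem~\ref{thm:add}}\mbox{}

\subsubsection{Degenerations}

The next statement is a relative form of the argument of Andreotti and Frankel. It refines the classical construction of Zariski's specialization map between fundamental groups.

\begin{propo}\label{propo:cells}
Every $F_0\in\mathcal P_d$ has a neighborhood $\mathcal N$ with the following property. For each $F\in\mathcal N$, the space $U(F)$ is obtained from $U(F_0)$, up to homotopy, by attaching finitely many cells of dimension at most two.
\end{propo}

\begin{proof}
Put $\rho_F(x)=|F(x)|^2/\|x\|^{2d}$. This is a smooth real algebraic function on $\PC^2$, so it has finitely many critical values. Choose $\varepsilon>0$ smaller than all the positive critical values of $\rho_{F_0}$, and put $K_F=\{\rho_F\geq\varepsilon\}$. The gradient flow retracts $U(F_0)$ onto $K_{F_0}$.

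Since $\PC^2$ is compact, $\varepsilon$ remains a regular value of $\rho_F$ for all $F$ in a small ball $\mathcal N$ around $F_0$. By Ehresmann's theorem, $K_F$ is diffeomorphic to $K_{F_0}$ for $F\in\mathcal N$.

Fix such an $F$, and choose $0<\varepsilon'<\varepsilon$ smaller than all the positive critical values of $\rho_F$. Then $U(F)$ retracts by deformation onto $\{\rho_F\geq\varepsilon'\}$. On $U(F)$, the function $-\log\rho_F$ is strictly plurisubharmonic, since its complex Hessian is a positive multiple of the Fubini--Study form.

Perturb this function in the interior of the compact cobordism $\{\varepsilon'\leq\rho_F\leq\varepsilon\}$ so that it becomes a Morse function there. If the perturbation is $C^2$-small, the function is still strictly plurisubharmonic, so its critical points have index at most two. Hence $\{\rho_F\geq\varepsilon'\}$ is obtained from $K_F$ by attaching finitely many handles of index at most two.
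\end{proof}

If $F_0$ is a limit of forms with aspherical complements, one of them lies in $\mathcal N$. Corollary~\ref{cor:W} then shows that $U(F_0)$ is aspherical. This proves Theorem~\ref{thm:closed}.\qed

\subsubsection{Additions}

The idea is the one which relates ribbon disc complements to Whitehead's conjecture (see~\cite{How}). We apply it in the universal cover.

Put $U=U(\A)$ and $\Lambda=L\cap U$. The curve $\Lambda$ is a closed submanifold of $U$. Its normal bundle is trivial, since $\Lambda$ is an open surface. Choose a tubular neighborhood $T\simeq\Lambda\times D^2$ which is closed in $U$. The complement $U(\A\cup\{L\})=U\setminus\Lambda$ retracts by deformation onto $U_0=U\setminus\operatorname{int}T$.

Let $\widetilde U\to U$ be the universal cover, and let $E$ be the preimage of $U_0$. It is connected, because a submanifold of real codimension two does not disconnect $\widetilde U$. Being a covering of $U_0$, it has the homotopy type of a $2$-complex.

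As $L$ is $\pi_1$-injective, each component of the preimage of $\Lambda$ is a simply connected open surface, hence a plane. So $\widetilde U$ is obtained from $E$ by gluing disjoint copies of $\RR^2\times D^2$ along $\RR^2\times S^1$. Up to homotopy, each gluing attaches one $2$-cell. Since $\widetilde U$ is contractible, Corollary~\ref{cor:W} shows that $E$ is aspherical. Therefore $U_0$ is aspherical, and Theorem~\ref{thm:add} follows.\qed

\subsection{Braids and proof of Proposition~\ref{propo:inj}}\label{subsec:braids}\mbox{}

\subsubsection{A ping-pong lemma}

The following lemma is a version, for a punctured sphere, of the equality case in the Milnor--Wood inequality; see Matsumoto~\cite{Mat} and Burger, Iozzi and Wienhard~\cite{BIW}. We give a direct proof.

\begin{lem}\label{lem:pp}
Let $\Omega$ be a totally ordered set. Let $\tau$ be an increasing bijection of $\Omega$ such that $x<\tau x$ for all $x$, and whose orbits are unbounded in both directions. Let $k\geq2$, and let $h_0,\dots,h_k$ be increasing bijections commuting with $\tau$. Assume that each $h_j$ has a fixed point and that
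\[
h_1h_2\cdots h_kh_0=\tau^{k-1}.
\]
Then the permutations of $S=\Omega/\langle\tau\rangle$ induced by $h_1,\dots,h_k$ freely generate a free group.
\end{lem}

\begin{proof}
The set $S$ carries a cyclic order, which is preserved by the $h_j$. Let $a_j$ be a fixed point of $h_j$.

We first claim that the classes of $a_0,\dots,a_k$ are distinct and appear in this cyclic order. Translating by powers of $\tau$, we may assume that $a_0\leq a_j<\tau a_0$ for all $j$. Put $d_k=0$. For $1\leq j<k$, put $d_j=d_{j+1}$ if $a_{j+1}\leq a_j$, and $d_j=d_{j+1}+1$ otherwise. The point $x_j=\tau^{d_j}a_j$ is fixed by $h_j$, and $a_0\leq x_k\leq\cdots\leq x_1$. By descending induction, $h_j\cdots h_ka_0\leq x_j$. For $j=1$ this gives
\[
\tau^{k-1}a_0\leq x_1<\tau^{d_1+1}a_0.
\]
Hence $d_1=k-1$, which means that $a_1<\cdots<a_k$. The relation is invariant under cyclic permutations of the factors. The same argument, with $h_k$ in the role of $h_0$, shows that the classes of $a_0,\dots,a_{k-1}$ are distinct. In particular $a_0\neq a_1$, and the claim follows.

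Put $u_0=1$ and $u_j=h_1\cdots h_j$. The element $h'_j=u_{j-1}h_ju_{j-1}^{-1}$ fixes $b_j=u_{j-1}a_j=u_ja_j$, and we have $h'_k\cdots h'_1h_0=\tau^{k-1}$. By the claim, the classes of $a_0,b_k,\dots,b_1$ are distinct and appear in this cyclic order. Since $b_1=a_1$, we obtain $2k$ distinct marked points of $S$, in the cyclic order
\[
a_0,\ b_k,\ \dots,\ b_2,\ a_1,\ a_2,\ \dots,\ a_k.
\]

From now on we work in $S$, and we put $a_{k+1}=b_{k+1}=a_0$. For $1\leq j\leq k$, the map $u_j$ sends $a_j$ to $b_j$ and $a_{j+1}$ to $b_{j+1}$. The marked points bound the $2k$ disjoint open arcs
\[
I(u_j^{-1})=(a_j,a_{j+1}),\qquad I(u_j)=(b_{j+1},b_j)\qquad(1\leq j\leq k).
\]
Write $\bar I(s)$ for the arc $I(s)$ together with its two ends. Each letter $s=u_j^{\pm1}$ maps $S\setminus I(s^{-1})$ onto $\bar I(s)$, and $\bar I(s)$ misses $I(s')$ for $s'\neq s$. So a non-empty reduced word $s_m\cdots s_1$ maps all the marked points into $\bar I(s_m)$. This arc contains only two of the $2k\geq4$ marked points, so the word does not act as the identity. Thus $u_1,\dots,u_k$ freely generate a free group, and so do $h_1,\dots,h_k$.
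\end{proof}

\subsubsection{The order on arcs}

View the braid group on $n\geq3$ strands as the mapping class group of a disc with $n$ punctures. Let $\Omega$ be the set of isotopy classes of simple arcs going from a fixed boundary point to a puncture. We use the following standard facts about the Nielsen--Thurston action~\cite{SW}. The set $\Omega$ has a total order which is preserved by the braid group. The full twist $\tau$ moves all arcs in the same direction, and its orbits are unbounded in both directions. We orient the order so that $x<\tau x$.

\subsubsection{Proof of Proposition~\ref{propo:inj}}

We keep the notation of Definition~\ref{de:adm}, and we put $\Lambda=L\setminus\{p_0,\dots,p_k\}$. If $k=0$, then $\Lambda$ is simply connected. If $k=1$, take a line $H_0\in\A$ through $p_0$. The quotient of the equations of $H_1$ and $H_0$ is a map $U(\A)\to\CC^*$ which restricts to an isomorphism on $\Lambda$. So we may assume that $k\geq2$. Then $P$ lies on a line of $\A$.

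Let $q\in U(\A)$. The line $\ell$ joining $P$ to $q$ is not in $\A$, so it contains none of the points $H_i\cap H_j$. Hence $P,\ \ell\cap H_1,\dots,\ell\cap H_k,\ q$ are $k+2$ distinct points of $\ell$. This defines a map
\[
m:U(\A)\longrightarrow\M_{0,k+2}
\]
to the moduli space of pointed rational curves. It is enough to prove that $m|_\Lambda$ is injective on fundamental groups.

Choose affine coordinates $(t,y)$ in which the line joining $P$ to $p_0$ is at infinity, $P$ is the vertical direction and $L=\{y=0\}$. Then $H_j$ has equation $y=c_j(t-s_j)$ with $c_j\neq0$, and $\Lambda=\CC\setminus\{s_1,\dots,s_k\}$. Use the coordinate $w=1/y$ on vertical lines, so that $q\in\Lambda$ is at $w=\infty$. Then $m|_\Lambda$ lifts to the configuration space of $k+1$ points of $\CC$ as
\[
t\longmapsto\big(0,w_1(t),\dots,w_k(t)\big),\qquad w_j(t)=\frac1{c_j(t-s_j)}.
\]
This lift induces a morphism $\psi$ from $\pi_1(\Lambda)$ to the pure braid group $P_{k+1}$. Since $\pi_1(\M_{0,k+2})=P_{k+1}/\langle\tau\rangle$, we have to show that $\psi$ is injective modulo $\tau$.

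Up to renumbering, choose a basis $\gamma_1,\dots,\gamma_k$ of $\pi_1(\Lambda)$ formed by counterclockwise meridians of the $s_j$, whose product $\gamma_\infty=\gamma_1\cdots\gamma_k$ is a large circle. Put $h_j=\tau\psi(\gamma_j)$ and $h_\infty=\tau\psi(\gamma_\infty)$. We show that each of these braids fixes an arc. This property is invariant under conjugation, so base points play no role. Recall that multiplying a loop of configurations, parametrized by $\theta\in[0,2\pi]$, by $e^{i\theta}$ multiplies its braid by $\tau$.

Along $t=s_j+\varepsilon e^{i\theta}$, the point $e^{i\theta}w_j=1/(c_j\varepsilon)$ does not move. The other points stay in a disc whose radius is bounded as $\varepsilon\to0$. For small $\varepsilon$, the braid $h_j$ is therefore supported in a disc which misses the puncture $1/(c_j\varepsilon)$. It fixes an arc ending at this puncture.

Along $t=Re^{i\theta}$ with $R$ large, we rescale by $R$ and consider the points $tw_j$. They stay close to the non-zero numbers $1/c_j$. So $h_\infty$ is supported in disjoint small discs around these numbers, and it fixes an arc ending at the puncture $0$.

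Since $\tau$ is central, we have $h_1\cdots h_kh_\infty^{-1}=\tau^{k-1}$. Lemma~\ref{lem:pp}, with $h_0=h_\infty^{-1}$, shows that the classes of $\psi(\gamma_1),\dots,\psi(\gamma_k)$ modulo $\tau$ freely generate a free group.\qed

\subsection{Conclusion}\mbox{}

Theorem~\ref{thm:hered} settles the restriction problem whenever the complement is built from linear fibrations with fibers of dimension at most two. The bound on the dimension enters only through Theorem~\ref{thm:closed}, whose proof does not extend: a subcomplex of an aspherical $3$-complex need not be aspherical. This leaves the following question:
\begin{center}
\emph{Is a limit of aspherical plane arrangements in $\PC^3$ always aspherical?}
\end{center}
By the proof of Proposition~\ref{propo:step}, a positive answer would allow steps of dimension three in Theorem~\ref{thm:hered}.

\end{document}
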